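\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Symmetric cones and JH-algebras]{Symmetric cones and JH-algebras:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu's extension of the Koecher--Vinberg theorem identifies the symmetric cones in real Hilbert spaces with the open cones of unital JH-algebras. We give a short proof, valid in every dimension, which uses neither Lie group theory nor a fixed-point theorem.
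\end{abstract}

\maketitle

\section{Introduction}

Koecher \cite{k} and Vinberg \cite{v} discovered that a homogeneous self-dual cone in a Euclidean space is the open cone of a formally real Jordan algebra. Chu \cite[Theorem 3.1]{chu17} extended this to Hilbert spaces of arbitrary dimension, where the algebras that occur are the unital JH-algebras. Jordan structures have also been recovered from other hypotheses on a cone, such as facial homogeneity \cite{bi}, a symmetric Finsler structure \cite{chu21}, or the existence of a gauge-reversing map \cite{lrw,rt}. Our purpose is to prove Chu's theorem, Theorem \ref{main} below, by elementary Hilbert space arguments.

We keep the classical plan of \cite[Theorem I.8.5]{satake} and \cite[Theorem III.3.1]{fk}, which is also that of \cite{chu17}. One finds a point $e$ of the cone fixed by all orthogonal automorphisms, shows that each vector is $Xe$ for a unique self-adjoint generator $X$ of automorphisms, and takes $X$ to be multiplication by that vector. In \cite{chu17}, the point $e$ comes from an equicontinuity argument and Kakutani's fixed-point theorem, and the generators come from a Banach Lie group structure on the automorphism group. That they reach every vector is inferred there from transitivity. In infinite dimension this step needs an argument, since a transitive action of a Banach Lie group need not be infinitesimally transitive: consider the discrete group $\R$ translating the line.

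Here one choice settles both matters. We let $e$ be the point of least norm at which a unit ball fits inside the cone. It is evidently fixed by the orthogonal automorphisms. Its minimality also yields an inequality, (\ref{key}) below, which forces $gg^*$ to be near the identity whenever an automorphism $g$ moves $e$ only slightly. The generators are then weak limits of difference quotients.

This inequality and its use in Theorem \ref{onto} are, as far as we know, new. The other ingredients are not. Up to scale, $e$ is the incentre of the cone, studied by Henrion and Seeger \cite{hs}. The description of generators by orthogonal pairs goes back to Schneider and Vidyasagar \cite{sv} and Connes \cite{con}. The use of order-units to bound self-adjoint generators is taken from \cite{chu17}, and the Jordan identity is verified by a form of the derivation argument in \cite{fk,satake}. We include proofs of all that we need from these sources.

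A \emph{Jordan algebra} is a real vector space with a commutative bilinear product such that $x(yx^2)=(xy)x^2$. We write $L_x$ for the operator $y\mapsto xy$. Two textbook facts, valid in any dimension, will be quoted \cite[\S\S2.4, 2.6]{hos}: powers associate, that is, $x^mx^n=x^{m+n}$, and each idempotent $p$ satisfies
\begin{equation}\label{peirce}
L_p(2L_p-I)(L_p-I)=0.
\end{equation}
A \emph{JH-algebra} is a Jordan algebra which is also a Hilbert space, with $\ip{xy}{z}=\ip{y}{xz}$ for all $x,y,z$. It is \emph{unital} if it has an identity.

Throughout, $V$ is a real Hilbert space, which we may assume to be nonzero. For self-adjoint operators, $S\preceq T$ means that $\ip{Sv}{v}\le\ip{Tv}{v}$ for all $v\in V$.

\section{Symmetric cones}

A \emph{cone} is a nonempty set closed under addition and under multiplication by positive scalars. Given an open cone $\Omega\subset V$, we denote its closure by $C$, and write $x\le y$ if $y-x\in C$. Let $G(\Omega)$ be the group of bounded invertible operators $g$ with $g\Omega=\Omega$.

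\begin{definition}
An open cone $\Omega$ is \emph{self-dual} if
\[
\Omega=\{v\in V:\ip{v}{c}>0\text{ for all }c\in C\setminus\{0\}\}.
\]
It is \emph{symmetric} if, in addition, $G(\Omega)$ acts transitively on $\Omega$.
\end{definition}

In this section $\Omega$ is self-dual. Transitivity will be needed only in Theorem \ref{onto}.

For $S\subset V$, put $S^*=\{v:\ip{v}{s}\ge0\text{ for all }s\in S\}$. Since $C^*+\Omega\subset\Omega\subset C^*$, we have $C=C^*$. Interior points of $C^*$ are strictly positive on $C\setminus\{0\}$, so $\Omega=\inte C$. The equality $C=C^*$ has three immediate consequences.
\begin{itemize}
\item The group $G(\Omega)$ is closed under adjoints.
\item If $-y\le v\le y$, then $\|v\|\le\|y\|$, because $\ip{y+v}{y-v}\ge0$.
\item Each $v\in V$ equals $a-b$ for some orthogonal $a,b\in C$. This is Moreau's decomposition, in which $a$ is the point of $C$ nearest to $v$.
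\end{itemize}

A bounded operator $X$ is called \emph{cross-positive} if $\ip{Xa}{b}\ge0$ for all orthogonal $a,b\in C$. Every element of $G(\Omega)$ is cross-positive.

\begin{lemma}\label{cross}
Let $X$ be cross-positive.
\begin{enumerate}
\item[(i)] We have $(\exp tX)C\subset C$ for all $t\ge0$.
\item[(ii)] If $X=X^*$ and $Xy\le\lambda y$ for some $y\in\Omega$ and $\lambda\in\R$, then $X\preceq\lambda I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c\in C$, and let $s\ge0$ satisfy $s\|X\|<1$. Write $(I-sX)^{-1}c=a-b$ with $a,b\in C$ orthogonal. Then
\[
0\le\ip{c}{b}=-\|b\|^2-s\ip{Xa}{b}+s\ip{Xb}{b}\le(s\|X\|-1)\|b\|^2,
\]
so $b=0$. Thus $(I-sX)^{-1}$ maps $C$ into $C$, and so does $\exp tX=\lim_n(I-tX/n)^{-n}$.

(ii) Replacing $X$ by $X-\lambda I$, we may take $\lambda=0$. For $t\ge0$, part (i) gives
\[
(\exp tX)y=y+\int_0^t(\exp sX)Xy\,ds\le y.
\]
Given $v\in V$, choose $m>0$ with $-my\le v\le my$. Then $(\exp tX)v$ also lies between $-my$ and $my$. Since $I+tX\preceq\exp tX$, we obtain
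\[
\|v\|^2+t\ip{Xv}{v}\le\ip{(\exp tX)v}{v}\le m\|y\|\|v\|\qquad(t\ge0).
\]
Hence $\ip{Xv}{v}\le0$.
\end{proof}

Let $\fg$ be the space of bounded operators $X$ such that $\ip{Xa}{b}=0$ for all orthogonal $a,b\in C$, and let $\fp$ consist of its self-adjoint elements. If $X\in\fg$, then $g=\exp tX$ lies in $G(\Omega)$ for all real $t$, by Lemma \ref{cross}(i). For orthogonal $a,b\in C$, the vectors $g^{-1}a,\,g^*b\in C$ are again orthogonal, so $\ip{gYg^{-1}a}{b}=0$ for $Y\in\fg$. Differentiating at $t=0$ shows that $[X,Y]=XY-YX\in\fg$.

We now choose the base point. The set
\[
D=\{d\in V:\ip{d}{c}\ge\|c\|\text{ for all }c\in C\}
\]
consists of the centres of the closed unit balls contained in $C^*=C$. It is therefore a nonempty closed convex subset of $\Omega$. Let $e$ be its unique point of least norm, and put $r=\|e\|^2$. Then $r\ge1$, since $\ip{e}{e}\ge\|e\|>0$, and
\begin{equation}\label{e}
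\pm v\le\|v\|e\quad(v\in V),\qquad\qquad \ip{d}{e}\ge r\quad(d\in D).
\end{equation}
An orthogonal operator in $G(\Omega)$ preserves $D$ and the norm, and so fixes $e$. Applying this to $\exp tZ$, we get
\begin{equation}\label{skew}
Ze=0\qquad\text{whenever } Z\in\fg\text{ and }Z^*=-Z.
\end{equation}

\begin{lemma}\label{near}
Let $g\in G(\Omega)$, and put $x=ge$ and $y=(g^*)^{-1}e$. Then
\begin{equation}\label{key}
\ip{e}{x+y}\ge\sqrt{4r^2+\|x-y\|^2}.
\end{equation}
Consequently, if $\|x-e\|\le1/2$, then
\[
\ip{x-e}{y-e}\le0\quad\text{and}\quad\|y-e\|\le\|x-y\|\le6r\|x-e\|.
\]
\end{lemma}

\begin{proof}
Let $A=g+(g^*)^{-1}$ and $B=g-(g^*)^{-1}$, and let $N=(4r^2+\|Be\|^2)^{1/2}$ be the right side of (\ref{key}). For $c\in C$, we have $Ac\in C$ and $\|Ac\|^2=4\|c\|^2+\|Bc\|^2$. Since $e\in D$, the Cauchy--Schwarz inequality in $\R\oplus V$ gives
\[
N\ip{e}{Ac}\ge N\|Ac\|\ge4r\|c\|+\ip{Be}{Bc}.
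\]
This says that $(NA^*e-B^*Be)/(4r)\in D$. By (\ref{e}),
\[
N\ip{e}{Ae}\ge4r^2+\|Be\|^2=N^2,
\]
which is (\ref{key}).

Put $s=\|x-y\|$ and $\delta=-\ip{x-e}{y-e}$. As $\ip{x}{y}=r$, the left side of (\ref{key}) is $2r+\delta$. Hence $\delta\ge0$ and $s^2\le4r\delta+\delta^2$. From $s^2=\|x-e\|^2+\|y-e\|^2+2\delta$ we get $\|y-e\|\le s$, and so $\delta\le\|x-e\|s$. If $\|x-e\|\le1/2$, it follows that $s^2\le4r\|x-e\|s+s^2/4$, whence $s\le6r\|x-e\|$.
\end{proof}

\begin{theorem}\label{onto}
If $\Omega$ is symmetric, then $X\mapsto Xe$ is a linear bijection from $\fp$ onto $V$.
\end{theorem}

\begin{proof}
For $X\in\fp$ we have $\pm Xe\le\|Xe\|e$, so $\|X\|\le\|Xe\|$ by Lemma \ref{cross}(ii). As $\fp$ is norm closed, the map is injective with closed range. It remains to show that no unit vector $v$ is orthogonal to this range.

For $0<t\le1/(12r)$, put $x_t=e+tv\in\Omega$ and choose $g_t\in G(\Omega)$ with $g_te=x_t$. Let $y_t=(g_t^*)^{-1}e$ and $P_t=g_tg_t^*\in G(\Omega)$, so that $P_ty_t=x_t$. By Lemma \ref{near},
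\[
\ip{v}{y_t-e}\le0,\qquad\|y_t-e\|\le\|x_t-y_t\|\le6rt\le1/2.
\]
Now (\ref{e}) gives $e\le2x_t$, $e\le2y_t$ and $\pm(x_t-y_t)\le6rt\,e$. Therefore
\[
P_ty_t\le(1+12rt)y_t,\qquad P_t^{-1}x_t\le(1+12rt)x_t.
\]
By Lemma \ref{cross}(ii), the positive definite operators $P_t$ and $P_t^{-1}$ both have norm at most $1+12rt$. Hence both lie within $12rt$ of $I$.

The self-adjoint operators $X_t=(P_t-I)/t$ are thus uniformly bounded. They have a self-adjoint cluster point $X$ in the weak operator topology as $t\to0$. For orthogonal $a,b\in C$,
\[
\ip{X_ta}{b}=\frac{\ip{P_ta}{b}}{t}\ge0,\qquad
\ip{P_t^{-1}X_ta}{b}=-\frac{\ip{P_t^{-1}a}{b}}{t}\le0.
\]
Since $P_t^{-1}\to I$ in norm, $\ip{Xa}{b}=0$. So $X\in\fp$. Finally,
\[
\ip{X_ty_t}{v}=\frac{\ip{x_t-y_t}{v}}{t}=1-\frac{\ip{y_t-e}{v}}{t}\ge1,
\]
and $y_t\to e$ in norm. Hence $\ip{Xe}{v}\ge1$.
\end{proof}

\section{JH-algebras}

The passage from algebras to cones is known \cite[Lemma 2.3.17]{book}. We give a proof by the spectral theorem.

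\begin{lemma}\label{alg}
Let $\cH$ be a JH-algebra with identity $u$, and let $Q=\{x^2:x\in\cH\}$. Then
\[
Q=Q^*=\{a\in\cH:L_a\succeq0\},
\]
and $\inte Q$ is a symmetric cone containing $u$. Every $L_x$ belongs to the space $\fp$ of this cone.
\end{lemma}

\begin{proof}
Each $L_x$ is symmetric and everywhere defined, hence bounded. Since $L_xy=L_yx$, the map $x\mapsto L_x$ is continuous, by uniform boundedness. For a bounded Borel function $f$ on the spectrum of $L_x$, put $f(x)=f(L_x)u$. The rule $f(x)h(x)=(fh)(x)$ holds for polynomials because powers associate. It persists under bounded pointwise limits in $f$ and in $h$, and so holds in general.

As $\ip{a}{x^2}=\ip{L_ax}{x}$, we have $Q^*=\{a:L_a\succeq0\}$. This closed cone contains all idempotents, by (\ref{peirce}). Approximating $t^2$ by step functions, we see that it contains every $x^2$. Conversely, if $L_a\succeq0$, then $a=(\sqrt a)^2$. Thus $Q=Q^*$, and $u\in\inte Q$ since $L_u=I$.

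Interior points of $Q$ are strictly positive on $Q\setminus\{0\}$. Conversely, let $v$ be strictly positive on this set. The closed convex set $\{c\in Q:\ip{u}{c}=1\}$ is bounded, as $u\in\inte Q^*$, and hence weakly compact. So $\ip{v}{\cdot}$ has a minimum $m>0$ on it. Then $v-mu\in Q^*=Q$, and $v\in\inte Q$. Therefore $\inte Q$ is self-dual.

Let $a,b\in Q$ be orthogonal, and put $\beta=\|L_b\|$. Since $\beta t-t^2\ge0$ on the spectrum of $L_b$, the element $\beta b-b^2$ is a square. Hence $\ip{L_ab}{b}=\ip{a}{b^2}\le\beta\ip{a}{b}=0$, and $L_a\succeq0$ forces $ab=0$. It follows that $\ip{L_xa}{b}=\ip{x}{ab}=0$ for all $x$, that is, $L_x\in\fp$.

Finally, if $a\in\inte Q$, then $L_a\succeq\varepsilon I$ for some $\varepsilon>0$, and we can form $x=\log a$. The operator $\exp L_x$ belongs to $G(\inte Q)$, by Lemma \ref{cross}(i), and sends $u$ to $\sum_nx^n/n!=a$. This proves transitivity.
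\end{proof}

\begin{theorem}\label{main}
An open cone $\Omega$ in a real Hilbert space $V$ is symmetric if and only if $V$ carries a product making it a unital JH-algebra $\cH$ with
\[
\Omega=\inte\{a^2:a\in\cH\}.
\]
The algebra is unique: such a product is determined by its identity, and any two such products are isomorphic under an element of $G(\Omega)$.
\end{theorem}

\begin{proof}
Lemma \ref{alg} gives sufficiency. Let $\Omega$ be symmetric. By Theorem \ref{onto}, each $x\in V$ determines a unique $L_x\in\fp$ with $L_xe=x$. Define $xy=L_xy$. This product is bilinear, and it is commutative because $xy-yx=[L_x,L_y]e=0$ by (\ref{skew}). It has identity $e$, and $\ip{xy}{z}=\ip{y}{xz}$ as $L_x$ is self-adjoint.

For the Jordan identity, fix $y,z\in V$ and let $Z=[L_y,L_z]$, a skew-adjoint element of $\fg$. The operator $[Z,L_x]$ lies in $\fp$ and sends $e$ to $Zx$, so it equals $L_{Zx}$. Hence
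\[
\ip{Zx}{x^2}=\ip{L_{Zx}x}{x}=\ip{Z(x^2)-x(Zx)}{x}=-2\ip{Zx}{x^2}.
\]
Therefore
\[
0=\ip{Zx}{x^2}=\ip{y(zx)-z(yx)}{x^2}=\ip{z}{x(yx^2)-(xy)x^2}.
\]
Since $z$ is arbitrary, $V$ is a unital JH-algebra.

Let $Q$ be its set of squares. If $a\in C$, then $-L_ae\le0$, and Lemma \ref{cross}(ii) gives $L_a\succeq0$. By Lemma \ref{alg}, we have $C\subset Q=Q^*\subset C^*=C$. Thus $\Omega=\inte Q$.

For uniqueness, let $x\circ y=M_xy$ be any product as in the theorem, with identity $u$. By Lemma \ref{alg}, $u\in\Omega$ and $M_x\in\fp$. An operator $X\in\fp$ with $Xu=0$ vanishes, by Lemma \ref{cross}(ii) applied to $\pm X$. So $M_x$ is the only element of $\fp$ sending $u$ to $x$. This shows that $u$ determines the product, and that $x\mapsto M_x$ is a bijection onto $\fp$.

Put $T=M_e$. Since $Tx=M_xe$, the operator $T$ is bijective and $M_x=L_{Tx}$. Also $M_xy=M_yx=L_{Ty}x=L_xTy$, so $M_x=L_xT$. Taking adjoints gives $M_x=TL_x$. Hence
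\[
T(x\circ y)=TL_xTy=M_xTy=(Tx)(Ty).
\]
Thus $T$ is an isomorphism onto the algebra constructed above. It maps squares onto squares, and so lies in $G(\Omega)$.
\end{proof}

We end with an example showing that the uniqueness asserted in \cite[Theorem 3.1]{chu17} has to be understood as in Theorem \ref{main}.

\begin{example}
Let $H$ be a nonzero real Hilbert space. The spin factor $H\oplus\R$ has the product
\[
(a\oplus\alpha)\circ(b\oplus\beta)=(\beta a+\alpha b)\oplus(\ip{a}{b}+\alpha\beta),
\]
the identity $0\oplus1$ and the open cone $\{a\oplus\alpha:\alpha>\|a\|\}$. Here $D=\{a\oplus\alpha:\alpha\ge\|a\|+\sqrt2\}$, so $e=0\oplus\sqrt2$, and our construction gives $xy=(x\circ y)/\sqrt2$. These are two different JH-algebra products with the same cone. They are isomorphic, but not isometrically, as their identities have different norms.
\end{example}

\end{document}
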